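\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Frequently hypercyclic algebras]{Frequently hypercyclic algebras for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convolution operator on the space of entire functions admits a frequently hypercyclic algebra if and only if it is not a scalar multiple of a translation. The algebra can be chosen to be dense and freely generated by a sequence of functions of exponential type. The method also yields frequently hypercyclic algebras for the Rolewicz operators on $\ell_1$ under the Cauchy product. Finally, some convolution operators, for instance $f\mapsto f'(\cdot+1)$, even admit a closed frequently hypercyclic algebra.
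\end{abstract}

\maketitle

A vector $f$ is \textit{hypercyclic} for an operator $T$ on a Fr\'echet space $X$ if its orbit is dense. It is \textit{frequently hypercyclic}, written $f\in FHC(T)$, if
\[
\liminf_{N\to\infty}\frac{\operatorname{card}\{n\le N: T^nf\in U\}}{N}>0
\]
for every non-empty open set $U\subset X$. If $X$ is an algebra, a \textit{(frequently) hypercyclic algebra} for $T$ is a non-zero subalgebra all of whose non-zero elements are (frequently) hypercyclic.

These notions were first studied for the \textit{convolution operators} on the algebra $H(\C)$ of entire functions, that is, the operators that commute with translations. They have the form $\phi(D)$, where $D$ denotes differentiation and $\phi$ is an entire function of exponential type. Unless $\phi$ is constant, $\phi(D)$ is hypercyclic \cite{GoSh} and even frequently hypercyclic \cite{BoGE}. Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS} observed that translations have no hypercyclic algebra, while Shkarin \cite{Sh} and Bayart and Matheron \cite{BaMa} found one for $D$. After further examples, see \cite{BeCoPa}, Bayart \cite{Bay} proved that when $|\phi(0)|<1$ the multiples of translations are the only exceptions, and he mentioned the natural conjecture that this is true for all $\phi$. Partial results for $|\phi(0)|\ge1$ are given in \cite{Bay}, \cite{BeErPr} and \cite{BaCoPa}.

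Much less is known about frequent hypercyclicity. Falc\'o and Grosse-Erdmann \cite{FaGE} showed that, under coordinatewise multiplication, neither $D$ nor the Rolewicz operators $\lambda B$, $|\lambda|>1$, have a frequently hypercyclic algebra. Their positive results concern weaker densities or specially designed products. Bayart, Costa J\'unior and Papathanasiou \cite{BaCoPa} constructed a weighted shift on $c_0$ with a frequently hypercyclic algebra. For $D$ with the usual product, and for $\lambda B$ on $\ell_1$ with the Cauchy product, they obtained algebras of \textit{upper} frequently hypercyclic vectors.

Our main result, Theorem \ref{t-main}, settles the problem for all convolution operators: \textit{$\phi(D)$ has a frequently hypercyclic algebra if and only if it is not a scalar multiple of a translation.} This contains the conjecture just mentioned. The algebra is dense and is generated by an algebraically independent sequence, so that $FHC(\phi(D))$ is \textit{strongly algebrable}.

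The difficulty is that, for positive lower density, each power $f^m$ has to be controlled at a sequence of times with bounded ratios. One cannot therefore treat the powers one after the other on widely separated scales. We build $f$ from functions $cz^Je^{az}$, in a pattern that is repeated on all dyadic scales. The pattern is such that, for every $m$, the expansion of $\phi(D)^{2^k}f^m$ is dominated by a single term that is linear in a free polynomial. A fixed point theorem then determines all these polynomials at once. The use of such a linear term goes back to \cite{ACPS}, \cite{BaMa} and \cite{Sh}, and the use of the curvature of $\log|\phi|$ to distinguish translations from other operators goes back to \cite{Bay}.

In Section \ref{s-dyadic} we reduce frequent hypercyclicity to an approximation property at the times $2^k$. In Section \ref{s-saddle} we determine the growth of the iterates on the functions $cz^Je^{az}$. The pattern is found in Section \ref{s-thin}, by a Baire argument in a space of compact sets, and the main result is proved in Section \ref{s-main}.

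In Section \ref{s-rol} we show that the negative result of \cite{FaGE} for the Rolewicz operators turns into a positive one under the Cauchy product. In Section \ref{s-closed} we obtain what seem to be the first convolution operators on $H(\C)$ with a closed hypercyclic algebra.

\section{Convolution operators and dyadic times}\label{s-dyadic}

We write $\|f\|_r=\max_{|z|\le r}|f(z)|$, and $\Delta(a,r)$ denotes an open disc. Let $T=\phi(D)$ with $\phi$ non-constant, so that $Te^{\lambda z}=\phi(\lambda)e^{\lambda z}$. Since $T$ is continuous and commutes with translations, there is some $L\ge e$ with
\begin{equation}\label{e-cont}
\|T^nf\|_r\le L^n\|f\|_{r+nL},\quad f\in H(\C),\ r>0,\ n\ge0.
\end{equation}

By the open mapping theorem there is a bounded sequence of distinct points $\lambda$ for which $\phi(\lambda)$ is a root of unity. Let $\mathcal Y$ be the set of linear combinations of the corresponding functions $e^{\lambda z}$ with coefficients in $\mathbb Q+i\mathbb Q$. It is a countable dense set of periodic points of $T$, see \cite{GoSh}. We denote by $\rho$ an upper bound for these $|\lambda|$.

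\begin{lemma}\label{l-dyadic}
Let $f\in H(\C)$. Suppose that for every $y\in\mathcal Y$ there is some $\eps>0$ such that
\[
\|T^Nf-y\|_{\eps N}=O(e^{-N}),\quad N=2^k,
\]
as $k$ runs through an infinite arithmetic progression. Then $f\in FHC(T)$.
\end{lemma}

\begin{proof}
Let $\theta=\min(\frac{\eps}{2L},\frac1{2\log L})$. If $n\le\theta N$ is a multiple of the period of $y$, then \eqref{e-cont} gives $\|T^{N+n}f-y\|_{\eps N/2}=O(e^{-N/2})$. The numbers $N+n$ obtained in this way form a set of positive lower density, and along this set the orbit of $f$ converges to $y$.
\end{proof}

\section{The iterates of a convolution operator and saddle points}\label{s-saddle}

In this and the next section we assume that $T=\phi(D)$ is not a multiple of a translation. In other words, $\phi\neq0$ and $\phi'/\phi$ is not constant.

We write $F^{[J]}=F^{(J)}/J!$. We need the growth of $(\phi^N)^{[J]}(a)$ when $J/N$ is close to a given number $x$. For polynomials $\phi$, this has been studied with the saddle point method in \cite{BoHaSh}. For $x\ge0$ and $a\in\C$ let
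\[
h_{x,a}(\lambda)=\log|\phi(\lambda)|-x\log|\lambda-a|,\qquad
v(x,a)=\inf_\gamma\max_\gamma h_{x,a},
\]
where $\gamma$ runs through the \textit{contours about $a$}, that is, the cycles in $\C\setminus\{a\}$ of index $1$ with respect to $a$. The function $v$ is upper semicontinuous with values in $[-\infty,\infty)$, and $v(0,a)\le\log|\phi(a)|$.

We call a pair $(x,a)$ with $x>0$ \textit{regular} if there are $s\in\R$, a conformal map $\omega$ from a disc with centre $0$ into $\C\setminus\{a\}$, and a contour $\gamma_0+\gamma_1$ about $a$ such that, for some $t_0>0$,
\begin{equation}\label{e-reg}
h_{x,a}(\omega(t))=s-\re t^2,\qquad \gamma_0=\omega|_{[-t_0,t_0]},\qquad \max_{\gamma_1}h_{x,a}<s.
\end{equation}

\begin{lemma}\label{l-dense}
If $x_0>0$ and $t<v(x_0,a_0)$, then $(x_0,a_0)$ is a limit of regular pairs at which $v\ge t$.
\end{lemma}

\begin{proof}
We will use two observations. First, if $h_{x,a}\ge u$ on an unbounded connected set that contains $a$, then $v(x,a)\ge u$, because every contour meets this set. Secondly, if $\lim_{\lambda\to a}h_{x,a}(\lambda)>u$, let $U_u$ be the component of $\{h_{x,a}>u\}\cup\{a\}$ that contains $a$. If $U_u$ is bounded, then contours close to its boundary show that $v(x,a)\le u$.

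\textit{Step 1.} Let $t<t'<v(x_0,a_0)$ and $h_0=h_{x_0,a_0}$. Small circles show that the limit of $h_0$ at $a_0$ is at least $v(x_0,a_0)$. The set $U_{t'}$ for $h_0$ thus contains the closure of a disc $\Delta(a_0,r)$, and it is unbounded. For $0<|a-a_0|<r$ consider the union of $U_{t'}\setminus\Delta(a_0,r)$ with the outward radial segment from $a$ to $\partial\Delta(a_0,r)$. On this unbounded connected set we have, for $0<x<x_0$,
\[
h_{x,a}\ge t'+(x_0-x)\log|a-a_0|-x_0\log(1+|a-a_0|/r).
\]
Hence $(x_0,a_0)$ lies in the closure of an open set $O$ on which $v\ge t$, $x>0$ and $\phi(a)\ne0$. We show that the regular pairs are dense in $O$.

\textit{Step 2.} Fix $x>0$. The critical points of $h_{x,a}$ are the solutions of
\begin{equation}\label{e-crit}
\frac{\phi'(\lambda)}{\phi(\lambda)}=\frac{x}{\lambda-a}.
\end{equation}
They satisfy $\Gamma(\lambda)=a$, where $\Gamma(\lambda)=\lambda-x\phi(\lambda)/\phi'(\lambda)$, and they are degenerate only if $\Gamma'(\lambda)=0$. This happens for only countably many $a$. Along a local inverse $\lambda(a)$ of $\Gamma$, the critical value $h_{x,a}(\lambda(a))$ is the real part of a holomorphic function of $a$ with derivative $x/(\lambda(a)-a)$. So two different branches give the same critical value only on a null set, and countably many pairs of branches account for all pairs of critical points. By Fubini's theorem (the exceptional set is $\sigma$-compact), for almost all $(x,a)$ the critical points are non-degenerate and have distinct values.

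Next, let $(x,a)\in O$. Since $\phi(a)\neq0$, there is some $r>0$ such that, for $x'$ near $x$, only contours outside $\Delta(a,r)$ matter in the definition of $v(x',a)$. Then $v(x',a)+x'\log r$ is non-increasing in $x'$. So, for each $a$, the derivative $\partial_xv$ exists for almost all $x$ with $(x,a)\in O$.

It is therefore enough to show that $(x,a)\in O$ is regular if $\partial_xv(x,a)$ exists and if $h=h_{x,a}$ has non-degenerate critical points with distinct values. Let $s=v(x,a)$.

\textit{Step 3.} We claim that $U_s$ is bounded. Suppose not, and let $r>1$. By analyticity, $U_s$ meets $\partial\Delta(a,r)$ in finitely many arcs. Hence $U_s\setminus\Delta(a,r)$ has finitely many components, and one of them is unbounded. Joining it to $a$ by a compact path in $U_s$ we find that $v(x',a)\ge s+(x-x')\log r$ for $x'<x$ close to $x$. Thus $\partial_xv(x,a)\le-\log r$ for all $r$, which is impossible.

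Near a non-critical point of $\partial U_s$ the set $\{h\ge s\}$ coincides with $\overline{U_s}$. The same holds near a critical point if both sectors in which $h>s$ belong to $U_s$. If this were so at every boundary point, then $U_u$ would be bounded for some $u<s$, contradicting $v(x,a)=s$. Hence $\partial U_s$ contains a critical point, necessarily unique, with exactly one of its sectors in $U_s$. Choose a conformal parametrization $\omega$ at this point such that $h(\omega(\zeta))=s-\re\zeta^2$ and such that this sector is $\im\zeta>|\re\zeta|$.

The oriented boundary of $U_s$ is a contour about $a$. In the coordinate $\zeta$ it runs from $(-1+i)t_0$ through $0$ to $(1+i)t_0$. We replace this part by the polygonal path through $-t_0$ and $t_0$. Apart from $\gamma_0=\omega|_{[-t_0,t_0]}$, the new contour lies in $\{h\le s\}$ and contains no critical point of level $s$. A small push along $-\nabla h$, fixing $\omega(\pm t_0)$, moves it into $\{h<s\}$. This gives \eqref{e-reg}.
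\end{proof}

The upper bound given by $v$ is sharp, even in the presence of an arbitrary polynomial factor of small degree.

\begin{lemma}\label{l-lower}
Let $x,\eps>0$ and $a\in\C$. Let $p_N$ be polynomials of degree $o(N)$ with $\|p_N\|_1=1$, and let $F_N=p_N\phi^N$. Then
\begin{equation}\label{e-lower}
\liminf_{N\to\infty}\frac1N\log\max_{|J-xN|\le\eps N}\big|F_N^{[J]}(a)\big|\ge v(x,a).
\end{equation}
Moreover, if \eqref{e-reg} holds then $v(x,a)=s$.
\end{lemma}

\begin{proof}
Suppose first that \eqref{e-reg} holds. Let $J=\lfloor xN\rfloor$ and $\lambda_0=\omega(0)$. After transferring the ends of $\gamma_0$ to $\gamma_1$, we may assume that $\gamma_0\subset\Delta(\lambda_0,r)$, where the closure of $\Delta(\lambda_0,3r)$ lies in the range of $\omega$. We write
\[
\phi(\omega(t))^N(\omega(t)-a)^{-J-1}\omega'(t)=e^{Ns-Nt^2}W_N(t).
\]
Then $|W_N|=|\omega-a|^{xN-J-1}|\omega'|$ is locally bounded above and below, uniformly in $N$. The holomorphic function $q_N^*$ defined by
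\[
q_N^*(\omega(t))=\overline{p_N(\omega(\bar t))}/W_N(t)
\]
is therefore bounded by $e^{o(N)}$ on $\Delta(\lambda_0,3r)$. Let $q_N$ be its Taylor polynomial at $\lambda_0$ of order $n=\lfloor\eps N/2\rfloor$. Then $|q_N-q_N^*|\le3^{-n}e^{o(N)}$ on $\gamma_0$, and $|q_N|\le M^ne^{o(N)}$ on $\gamma_1\cup\Delta(a,1)$, where $M\geq 1$ does not depend on $\eps$. If $\eps$ is small enough, there is thus some $\eta>0$ such that
\begin{align*}
2\pi i\sum_{j=0}^nq_N^{[j]}(a)F_N^{[J-j]}(a)
&=\int_{\gamma_0+\gamma_1}\frac{q_N(\lambda)F_N(\lambda)}{(\lambda-a)^{J+1}}\,d\lambda\\
&=e^{Ns}\Big(\int_{-t_0}^{t_0}|p_N(\omega(t))|^2e^{-Nt^2}dt+O(e^{-\eta N})\Big).
\end{align*}
By the Bernstein--Walsh inequality, the maximum of $|p_N|$ on any fixed subarc of $\gamma_0$ is at least $e^{-o(N)}$, while $|p_N'|\le e^{o(N)}$ there. Taking short subarcs around $\lambda_0$ we see that the last integral is at least $e^{-o(N)}$. So the left-hand side of \eqref{e-lower} is at least $s-\eps\log M$. As it is non-decreasing in $\eps$, it is at least $s\ge v(x,a)$. On the other hand, by Cauchy's formula its limit as $\eps\to0$ is at most $v(x,a)$. Hence $v(x,a)=s$.

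In the general case let $t<v(x,a)$. By Lemma \ref{l-dense} there are regular pairs $(x',a+\mu)$ with $v\ge t$, $|x'-x|\le\eps/4$ and $\mu$ arbitrarily small. For $|J-x'N|\le\eps N/4$ we use that
\[
F_N^{[J]}(a+\mu)=\sum_{l\ge0}\binom{J+l}{l}\mu^lF_N^{[J+l]}(a).
\]
All the numbers $|F_N^{[j]}(a)|$ are bounded by $M^N$ for some constant $M$. So the terms with $l>\eps N/2$ contribute at most $2^{J+1}M^N|2\mu|^{\eps N/2}\le e^{(t-1)N}$ if $\mu$ is small. The other terms contribute at most $(1-|\mu|)^{-J-1}$ times the maximum in \eqref{e-lower}. By the regular case, the left-hand side of \eqref{e-lower} is at least $t+(x+\eps)\log(1-|\mu|)$, and the result follows.
\end{proof}

The next lemma is where translations are excluded.

\begin{lemma}\label{l-harm}
The regular pairs form an open set on which $v$ is continuous. On this set, $a\mapsto v(x,a)$ is harmonic and is not affine on any disc.
\end{lemma}

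\begin{proof}
A non-degenerate critical point $\lambda_0$, its value $s$ and the map $\omega$ vary continuously with $(x,a)$. Joining the ends of the new arc $\gamma_0$ to the old ones by short segments shows that \eqref{e-reg} persists. By Lemma \ref{l-lower}, $v(x,a)=h_{x,a}(\lambda_0)$, which is the real part of a holomorphic function of $a$ with derivative $x/(\lambda_0-a)$. If this derivative were constant on a disc, then $\lambda_0$ would run through a disc, and $\phi'/\phi$ would be constant by \eqref{e-crit}.
\end{proof}

We now return to the operator. By a \textit{monomial of degree $J$} we mean a function $g(z)=cz^Je^{az}$ with $c\ne0$. Its \textit{position at time $N$} is the point
\[
\pi_N(g)=\Big(\frac JN,\,a,\,\frac1N\log(|c|N^J)\Big)\in Y:=[0,\infty)\times\C\times\R .
\]
Note that $\pi_N(g_1g_2)=\pi_N(g_1)+\pi_N(g_2)$. We denote the coordinates on $Y$ by $x,a,\sigma$, and the word `below' refers to $\sigma$. A point of $Y$ is called regular if $(x,a)$ is. With the convention $0\log0=0$ we define
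\begin{gather*}
V(x,a,\sigma)=\sigma+x\log(x/e)+v(x,a),\\
\Omega_A=\{(x,a,\sigma)\in Y:|a|\le A,\ \sigma\le x\log(A/x)\},\quad A>0.
\end{gather*}
The set $\Omega_A$ is closed and convex, and $m\Omega_A=\Omega_{mA}$. The contour $|\lambda-a|=A$ shows that
\begin{equation}\label{e-coerc}
V\le\big(\sigma-x\log(A/x)\big)-x+\log\|\phi\|_{2A}\quad\text{on }\Omega_A.
\end{equation}
In particular, the sets $\Omega_A\cap\{V\ge s\}$ are compact. For $I\subset Y$, let $\mathcal B_N(I)$ be the absolutely convex hull of the monomials $g$ with $\pi_N(g)\in I$.

\begin{proposition}\label{p-size}
\textup{(a)} Let $F\subset\Omega_A$ be closed, with $V<s$ on $F$. Let $p$ be a polynomial and $m\in\N$. Then there is some $\eps>0$ such that, for all large $N$,
\[
\|T^N(pg)\|_{\eps N}\le e^{sN}(J+1)^{-m}
\]
for every monomial $g$ with $\pi_N(g)\in F$, where $J$ is the degree of $g$.

\textup{(b)} Let $0<\eps<x$, $s<V(x,a,\sigma)$ and $I=[x-\eps,x+\eps]\times\{a\}\times\{\sigma\}$. Then there is some $\delta\in(0,1)$ such that, for all large $N$ and $0\le j\le\delta N$, some $w_{N,j}\in\mathcal B_N(I)$ satisfies
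\[
T^Nw_{N,j}(z)=e^{sN}(z/N)^j+O(z^{\lfloor\delta N\rfloor+1})\quad\text{as }z\to0.
\]
\end{proposition}

\begin{proof}
(a) For any contour $\gamma$ about $a$ we have
\[
T^N(z^Je^{az})=\frac{J!}{2\pi i}\int_\gamma\frac{\phi(\lambda)^Ne^{\lambda z}}{(\lambda-a)^{J+1}}\,d\lambda .
\]
Since $J!\le e(J+1)(J/e)^J$, we obtain for $\pi_N(g)=(x,a,\sigma)$ that $\|T^N(pg)\|_{\eps N}$ is at most
\[
M(J+1)^{\deg p+1}\exp\Big(N\big(\sigma+x\log(x/e)+\max_\gamma h_{x,a}+\eps\max_\gamma|\lambda|\big)\Big),
\]
where $M$ depends only on $p$, the length of $\gamma$ and its distance from $a$. Outside a compact subset of $F$ we use the circle $|\lambda-a|=A$. As in \eqref{e-coerc}, the exponential is then at most $e^{(s-1)N-J/2}$ for $\eps\le1$, which is sufficient. On the compact subset we have $J=O(N)$, and finitely many contours will do.

(b) Suppose not. By the separation theorem there are, for infinitely many $N$, polynomials $p_N$ of degree $o(N)$ with $\|p_N\|_1=1$ and integers $j\le N$ such that
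\[
|p_N(D)T^Ng(0)|\le e^{sN}|p_N^{[j]}(0)|\,j!\,N^{-j}\le e^{sN}
\]
for all monomials $g=cz^Je^{az}$ with $\pi_N(g)\in I$. The left-hand side equals $|c|J!\,|(p_N\phi^N)^{[J]}(a)|$, and $|c|J!\ge e^{\sigma N}(\frac J{eN})^J$. Lemma \ref{l-lower}, applied with arbitrarily small values of $\eps$, then gives $V(x,a,\sigma)\le s$, a contradiction.
\end{proof}

\section{Thin sets of positions and their sums}\label{s-thin}

Halving the time acts linearly on positions: $\pi_{N/2}(g)=R\pi_N(g)$, where
\[
R(x,a,\sigma)=(2x,\,a,\,2\sigma-2x\log2).
\]
Note that $R^k(x,a,\sigma)\to(0,a,0)$ as $k\to-\infty$ and that $R$ preserves the quantity $xe^{\sigma/x}$. We fix $\tau\ge3$ with $\|\phi\|_{\tau-1}>1$, and we set $A=4e\tau$, $\Omega=\Omega_A$ and
\[
Q=\{(x,a,\sigma):1<x<2,\ |a|<1,\ A/2<xe^{\sigma/x}<A\}.
\]
For a non-empty compact set $C\subset Q$ let
\[
\widehat C=\bigcup_{k\in\Z}R^kC\cup\{(0,a(c),0):c\in C\},\qquad K=\conv\widehat C\subset\Omega .
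\]
The set $\widehat C$ is closed, and its intersections with the sets $\{x\le X\}$ are compact. Sums of $m$ points of $K$ lie in $mK$. We define
\[
S_m=\sup_{mK}V,\qquad\mathcal M_m=\{\xi\in mK:V(\xi)=S_m\}.
\]

\begin{lemma}\label{l-max}
We have $0<S_m<\infty$ and $\mathcal M_m\ne\varnothing$. If $\xi\in\mathcal M_m$ and $\xi/m$ is a convex combination with positive coefficients of points $c_j\in\widehat C$, then $0<x(c_j)\le4x(c_l)$ for all $j,l$.
\end{lemma}

\begin{proof}
By \eqref{e-coerc}, $S_m<\infty$. Let $c\in C$ and $a=a(c)$. On the polygonal line through the points $R^kc$ we have $\sigma\ge x\log(e\tau/x)$. Hence $V\le S_m$ on $F=\{(x,ma,\sigma):\sigma\le x\log(em\tau/x)\}$. If $|w|=m\tau$, then all the monomials $(wz)^Je^{maz}/J!$ have their positions in $F$. Summing the estimates of Proposition \ref{p-size}(a) over $J$ we get $\log|\phi(ma+w)|\le S_m$. Therefore
\[
S_m\ge\log\|\phi\|_{m(\tau-1)}>\max(0,\log\|\phi\|_m).
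\]
In particular, $x>0$ on $\mathcal M_m$.

A maximizing sequence is bounded, and by Carath\'eodory's theorem it can be written as $m\sum_{j=1}^5t_{j,n}c_{j,n}$ with convex coefficients and $c_{j,n}\in\widehat C$. As $\sigma$ is bounded above on $\Omega$, each summand is bounded. Along a subsequence the coefficients converge, and for each $j$ either $c_{j,n}$ converges in $\widehat C$ or $x(c_{j,n})\to\infty$. In the latter case $\sigma/x\to-\infty$ at these points, so that $t_{j,n}\to0$ and we may assume that $t_{j,n}c_{j,n}\to(0,0,\sigma_j)$ with $\sigma_j\le0$. The limit of the sequence thus lies on or below a point of $mK$, which belongs to $\mathcal M_m$ by upper semicontinuity.

Finally, suppose that $x(c_j)>4x(c_l)$. The segment $[R^{-1}c_j,c_j]$ has slope $d\sigma/dx<\log\frac{A}{2x(c_j)}$. If $x(c_l)>0$, then $[c_l,Rc_l]$ has slope greater than $\log\frac A{8x(c_l)}$, which is larger. If $c_l=(0,a(c),0)$ with $c\in C$, then $[c_l,R^kc]$ has arbitrarily large slope as $k\to-\infty$. Moving $c_j$ and $c_l$ slightly along these segments we can increase $\sigma(\xi)$ without changing $x(\xi)$ and $a(\xi)$. This is a contradiction.
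\end{proof}

We choose $C$ so thin that $\mathcal M_m$ cannot be reached by $m$ points of $\widehat C$.

\begin{proposition}\label{p-baire}
There is a non-empty compact set $C\subset Q$ such that, for all $m\ge1$,
\begin{enumerate}
\item[(i)] $x$ is injective on $\widehat C\cap\{x>0\}$;
\item[(ii)] the $x$-coordinates of the sums of $m$ points of $\widehat C$ form a null set;
\item[(iii)] no sum of $m$ points of $\widehat C$ belongs to $\mathcal M_m$;
\item[(iv)] $x$ takes a single value $x_m$ on $\mathcal M_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The non-empty compact subsets of $Q$ form a Polish space under the Hausdorff topology, and the finite sets are dense in it. We first show that (i)--(iii) hold on a residual set.

For (i) it suffices that $x$ is injective on $C$. The sets $C$ that contain two points at distance at least $1/n$ with the same $x$ form a closed set without interior points. For (ii), the measure of $q_1x(C)+\dots+q_mx(C)$, where each $q_i$ is $0$ or a power of $2$, is upper semicontinuous in $C$ and vanishes for finite $C$.

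We turn to (iii). By Lemma \ref{l-max} we may disregard points with $x=0$. Fix $k_1,\dots,k_m\in\Z$ and let
\[
\Sigma(C)=R^{k_1}C+\dots+R^{k_m}C,\qquad G(C)=\max_{\Sigma(C)}V.
\]
Consider the sets $C$ for which either $G(C)<0$, or $G(C)<V(\xi)$ for some regular point $\xi\in\Sigma(\conv C)$. They satisfy $G(C)<S_m$. They form an open set, by Lemma \ref{l-harm} and the upper semicontinuity of $G$. We have to show that this set is dense.

For $C=\{c_1,\dots,c_r\}$, the points of $\Sigma(C)$ are given by finitely many open linear maps of $(c_1,\dots,c_r)$. By Lemma \ref{l-dense}, the regular points together with the interior of $\{V=-\infty\}$ form a dense open subset of $\{x>0\}$. Also, the maximum of finitely many continuous functions coincides with one of them on some open set. So any non-empty open subset of $Q^r$ contains another one on which either $G=-\infty$, or $G(C)=V(\xi(C))$ for one of these maps $\xi$, with $\xi(C)$ regular. In the first case we are done.

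In the second case we may translate $C$ in the direction of $a$, so that
\[
\max_{\Sigma(C)+(0,a,0)}V=V(\xi(C)+(0,a,0))\quad\text{for all small }a.
\]
By Lemma \ref{l-harm} we may assume that the Hessian of this harmonic function of $a$ does not vanish at $0$. It then has a negative eigenvalue. So there are arbitrarily small $b\in\C$ such that $\psi(u)=V(\xi(C)+(0,ub,0))$ is strictly concave on $[0,m]$.

Let $\nu=\psi'(m-\frac12)=O(b)$. We renumber so that $k_1$ is the largest of the $k_i$ if $\nu\ge0$, and the smallest otherwise. Let $w=(0,b,-2^{-k_1}\nu)$ and $C'=C\cup(C+w)$, which is close to $C$. For $t\in[0,1]^m$, the point $\xi(C)+\sum_it_iR^{k_i}w$ is regular and lies in $\Sigma(\conv C')$. The value of $V$ at this point is
\[
\Psi(t)=\psi\Big(\sum_it_i\Big)-\nu\sum_i2^{k_i-k_1}t_i,
\]
and $G(C')$ is the maximum of $\Psi$ on $\{0,1\}^m$. Let $t^*=(\frac12,1,\dots,1)$. For $t\in\{0,1\}^m$ we have $\sum_it_i\ne m-\frac12$, and strict concavity gives
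\[
\Psi(t)-\Psi(t^*)<\sum_{i\ge2}\nu(1-2^{k_i-k_1})(t_i-1)\le0.
\]
Hence $G(C')<\Psi(t^*)$, which proves the density.

For (iv) let $E_s(x,a,\sigma)=(x,a,\sigma+sx)$, a map that commutes with $R$. By the Kuratowski--Ulam theorem there is a set $C$ such that $E_sC$ satisfies (i)--(iii) for a residual set of $s$ in some interval. The number $S_m$ for $E_sC$ is $\sup_{mK}(V+sx)$. This convex function of $s$ is differentiable outside a countable set, and its derivative then equals the $x$-coordinate of every maximizer. So some $E_sC$ has all four properties.
\end{proof}

We fix such a set $C$. Next we add, for every product of generators, a finite set of positions whose sum does reach $\mathcal M_m$.

The letters $\alpha,\beta$ will denote non-zero, finitely supported sequences $(\alpha_i)_{i\ge1}$ of non-negative integers. The \textit{weight} of $\alpha$ is $[\alpha]=\sum_ii\alpha_i$. There are only finitely many $\alpha$ of each weight. Suppose that sets $I_{\alpha,l}\subset Y$, $1\le l\le[\alpha]$, are given. An \textit{$m$-sum} is a sum of $m$ terms, each of which is either a point of some $R^kI_{\alpha,l}$, $k\in\Z$, carrying the \textit{label} $(\alpha,l,k)$, or else an unlabelled point of $\widehat C\cup K_0$, where $K_0$ is the compact set $K\cap\{x=0\}$. The sum is \textit{principal} if its labels are $(\alpha,1,0),\dots,(\alpha,m,0)$, in any order, for some $\alpha$ of weight $m$.

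\begin{proposition}\label{p-sums}
There are points $b_{\alpha,l}\in K$ and positive numbers $\eps_m,\kappa_m,s_m$ such that the segments
\[
I_{\alpha,l}=b_{\alpha,l}+[-\eps_m,\eps_m]\times\{0\}\times\{-\kappa_m\},\quad 1\le l\le m=[\alpha],
\]
lie in $\Omega\cap\{x>0\}$ and such that, for all $m\ge1$,
\begin{enumerate}
\item[(a)] $V(\sum_lb_{\alpha,l})-m\kappa_m>s_m$ whenever $[\alpha]=m$;
\item[(b)] $V<s_m$ on the closure $F_m$ of the set of values of non-principal $m$-sums.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1.} We choose the points by induction on $\alpha$, in an order of non-decreasing weight. Let $n=[\alpha]$ and $\xi\in\mathcal M_n$. Write $\xi=n\sum_{j=1}^rt_jc_j$ as a multiple of a convex combination of distinct points of $\widehat C$, with $r\le5$ and $t_1\ge\dots\ge t_r>0$. By (iii), $r\ge2$, and by (i) and Lemma \ref{l-max}, $x(c_1)\ne x(c_2)$.

We round the coefficients, in the spirit of the Shapley--Folkman lemma. Let $n_j=\lfloor nt_j\rfloor$ for $j\ge2$, $n_1=n-\sum_{j\ge2}n_j$ and $\theta=\min(1,20/n)$. Since $n_1\le nt_1+4\le nt_1(1+20/n)$, we have $(1-\theta)n_j<nt_j$ for all $j$. Hence
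\[
\xi=(1-\theta)\sum_jn_jc_j+n\theta c',
\]
where $c'$ is a convex combination of the $c_j$ with positive coefficients. Let $j(l)$, $1\le l\le n$, take each value $j$ exactly $n_j$ times, and set
\begin{equation}\label{e-b}
b_{\alpha,l}=(1-\theta)c_{j(l)}+\theta\big(c'+u_l(c_1-c_2)\big),
\end{equation}
where the real numbers $u_l$ have sum $0$ and are so small that the last bracket lies in $\conv\{c_1,\dots,c_r\}$. Then $\sum_lb_{\alpha,l}=\xi$.

Let $Z$ be the set of $x$-coordinates of all finite sums of points of $\widehat C$ and points $R^kb_{\beta,l}$ with $\beta$ preceding $\alpha$. By (ii), $Z$ is a null set. If the dyadic rationals $q_1,\dots,q_n$ are not all equal, then $\sum_lq_lx(b_{\alpha,l})$ is a non-constant affine function of $(u_l)$ on the hyperplane $\sum_lu_l=0$. So we can choose $(u_l)$ such that, for all these $(q_l)$ and all $m$,
\begin{equation}\label{e-gen}
x_m-\sum_lq_lx(b_{\alpha,l})\notin Z.
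\end{equation}

\textit{Step 2.} We choose the numbers by induction on $m$, in such a way that every point of every segment lies strictly below a point of $K$. Suppose that this has been done for all weights less than $m$. Let $F_m'$ be the set of values of the non-principal $m$-sums when $I_{\alpha,l}$ is replaced by $\{b_{\alpha,l}\}$ for $[\alpha]\ge m$.

We claim that $F_m'$ is closed. In a convergent sequence of such sums, the terms have bounded $x$-coordinates. Passing to a subsequence we may assume that each of the $m$ terms is always unlabelled, or has a constant label, or has pairwise distinct labels $(\alpha,l,k)$. In the first two cases it stays in a compact set. In the last case we may assume that either $(\alpha,l)$ is constant and $k\to-\infty$, or $[\alpha]\to\infty$. If $k\to-\infty$ with $(\alpha,l)$ constant, the term converges to a point of $K_0$. If $[\alpha]\to\infty$, then $\theta\to0$ in \eqref{e-b}, while the points $R^kc_j$ remain bounded by Lemma \ref{l-max}. The term then has a limit point in $\widehat C$. Thus the limit is an $m$-sum in which some labels may have disappeared, so it is again non-principal.

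We also claim that $V<S_m$ on $F_m'$. If a label of weight less than $m$ occurs, the sum lies strictly below a point of $mK$, and the claim is clear. Otherwise the sum lies in $mK$; suppose that it lies in $\mathcal M_m$. By Lemma \ref{l-max} no term belongs to $K_0$, and by (iii) some term is labelled. Let $\alpha$ be the last multi-index that occurs, and let $q_l$ be the sum of the numbers $2^k$ over the terms with a label $(\alpha,l,k)$. By (iv) and \eqref{e-gen}, the $q_l$ are all equal. Since $[\alpha]\ge m$, this forces $[\alpha]=m$, with every $l$ occurring exactly once and with a common $k$. Then $2^kx_m=x_m$, so that $k=0$. Hence the sum is principal, a contradiction.

\textit{Step 3.} Since $m\Omega\cap\{V\ge0\}$ is compact, there is now some $s_m\in(0,S_m)$ such that the compact set $H_m=m\Omega\cap\{V\ge s_m\}$ has a distance $d_m>0$ from $F_m'$. Let $X_m=1+\max_{H_m}x$. We choose $\kappa_m<(S_m-s_m)/m$, which gives (a), and $\eps_m$, both so small that for $[\alpha]=m$, $\xi\in I_{\alpha,l}$ and $n\le m$ we have $x(\xi)\ge x(b_{\alpha,l})/2$ and
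\begin{equation}\label{e-close}
|R^k\xi-R^kb_{\alpha,l}|\le\frac{d_n}{2n}\quad\text{whenever }x(R^k\xi)\le X_n.
\end{equation}
This is possible because the relevant $k$ are bounded above, so that the maps $R^k$ are uniformly bounded. Moreover, $K$ contains the segments from $b_{\alpha,l}$ to $R^{\pm1}b_{\alpha,l}$. So $I_{\alpha,l}$ lies strictly below $K$ if $\eps_m$ is small compared with $\kappa_m$. This completes the induction.

By \eqref{e-close}, a non-principal $m$-sum either satisfies $x>X_m$ or lies within $d_m/2$ of $F_m'$. Hence $F_m\cap H_m=\varnothing$, which is (b).
\end{proof}

\section{Convolution operators and frequently hypercyclic algebras}\label{s-main}

We are now ready for the main result.

\begin{theorem}\label{t-main}
For a convolution operator $T$ on $H(\C)$ the following assertions are equivalent:
\begin{enumerate}
\item[(1)] $T$ is not a scalar multiple of a translation $f\mapsto f(\cdot+b)$, $b\in\C$;
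\item[(2)] $T$ has a hypercyclic algebra;
\item[(3)] $T$ has a frequently hypercyclic algebra;
\item[(4)] $T$ has a frequently hypercyclic algebra that is generated by a dense, algebraically independent sequence of entire functions of exponential type.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (4) implies (3), and (3) implies (2). If $T$ is a multiple of a translation, then the orbit of any $f^2$ consists of squares, and by Hurwitz's theorem it cannot approach the function $z$. This argument from \cite{ACPS} shows that (2) implies (1). We now assume (1) and use the objects of Proposition \ref{p-sums}.

\textit{Step 1: the generators.} For $k\ge k_\alpha$ let $d_{\alpha,l,k}$ be the least degree of a monomial $g$ with $\pi_{2^k}(g)\in I_{\alpha,l}$. Here the integers $k_\alpha\geq 0$ are chosen so large that $2^{k_\alpha}\eps_{[\alpha]}\ge1$ and
\begin{equation}\label{e-deg}
\sum_{[\alpha]\ge i}\ \sum_{l}\ \sum_{k\ge k_\alpha}\frac1{d_{\alpha,l,k}}\le e^{-3Ai^2},\quad i\ge1.
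\end{equation}
For $l\ge2$ we fix such a monomial $u_{\alpha,l,k}$ of degree $\lfloor2^kx(b_{\alpha,l})\rfloor$. The functions $u_{\alpha,1,k}$ are our unknowns. They range over the compact convex set
\[
\mathcal U=\prod_\alpha\prod_{k\ge k_\alpha}\mathcal B_{2^k}(I_{\alpha,1}).
\]
For each $\alpha$ we partition $\{1,\dots,[\alpha]\}$ into blocks, with exactly $\alpha_i$ blocks of cardinality $i$; these form the family $\mathcal E_{\alpha,i}$. We fix a point $(0,a_0,0)\in\widehat C$ and polynomials $p_i$ such that the sequence $(p_i(z)(e^{a_0z})^i)_i$ is dense in $H(\C)$. For $u\in\mathcal U$ we define
\begin{equation}\label{e-f}
f_i=p_i\,(e^{a_0z})^i+\sum_\alpha\sum_{E\in\mathcal E_{\alpha,i}}\sum_{k\ge k_\alpha}\prod_{l\in E}u_{\alpha,l,k},\quad i\ge1.
\end{equation}
A monomial of degree $J$ with a position in $i\Omega$ is bounded by
\[
(iA|z|/J)^Je^{iA|z|}\le e^{-J}e^{2iA|z|}.
\]
By \eqref{e-deg} the series in \eqref{e-f} thus converges absolutely in $H(\C)$, uniformly in $u$, and its sum is bounded by $e^{2iA|z|-3Ai^2}$. Hence $f_i$ has exponential type and depends continuously on $u$, and $(f_i)_i$ is dense.

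\textit{Step 2: the dominating term.} Fix $\alpha$, and let $m=[\alpha]$, $k\ge k_\alpha$ and $N=2^k$. We multiply out $f^\alpha=\prod_if_i^{\alpha_i}$. Each term is a product of one of finitely many polynomials with $m$ factors of the form $e^{a_0z}$ or $u_{\beta,l,k'}$. Now $\pi_N(e^{a_0z})\in\widehat C$ and $u_{\beta,l,k'}\in\mathcal B_N(R^{k'-k}I_{\beta,l})$. So the product of the $m$ factors is an absolutely convex combination of monomials whose positions are $m$-sums with the labels $(\beta,l,k'-k)$. If these sums are principal, then the term contains each block of some $\beta$ exactly once and nothing else, and so $\beta=\alpha$. Therefore
\[
f^\alpha=\alpha!\prod_{l=1}^mu_{\alpha,l,k}+r_{\alpha,k},
\]
where $\alpha!=\prod_i\alpha_i!$ and all the positions occurring in $r_{\alpha,k}$ lie in $F_m$.

By Proposition \ref{p-size}(a) there is some $\eps\in(0,1)$ such that, for large $k$, each term $w$ of $r_{\alpha,k}$ satisfies $\|T^Nw\|_{\eps N}\le e^{s_mN}\prod d_{\beta,l,k'}^{-1}$. Here the product extends over the factors $u_{\beta,l,k'}$ of $w$. With \eqref{e-deg} we obtain, uniformly in $u\in\mathcal U$, that
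\begin{equation}\label{e-rem}
\|T^Nr_{\alpha,k}\|_{\eps N}\le2^me^{s_mN}.
\end{equation}

On the other hand, let $\xi=\sum_lb_{\alpha,l}-(0,0,m\kappa_m)$, and choose $s$ with $s_m<s<V(\xi)$. For large $k$, as $u_{\alpha,1,k}$ varies, $\alpha!\prod_lu_{\alpha,l,k}$ takes every value in $\mathcal B_N(\xi+[-\frac{\eps_m}2,\frac{\eps_m}2]\times\{0\}\times\{0\})$. By Proposition \ref{p-size}(b) there is some $\delta\in(0,1)$ such that, for large $k$ and $j\le\delta N$, some $w_{\alpha,k,j}\in\mathcal B_N(I_{\alpha,1})$ satisfies
\begin{equation}\label{e-w}
T^N\Big(\alpha!\,w_{\alpha,k,j}\prod_{l\ge2}u_{\alpha,l,k}\Big)(z)=e^{sN}(z/N)^j+O(z^{\lfloor\delta N\rfloor+1}).
\end{equation}
Decreasing first $\eps$ and then $\delta$, we may assume that $\rho\eps<s_m$ and $s_m+\delta\log(1/\eps)<s$.

\textit{Step 3: the fixed point.} We choose pairwise disjoint infinite arithmetic progressions $\mathcal N(\alpha,y)\subset\N$, for all $\alpha$ and all $y\in\mathcal Y$, such that $|y(z)|\le2^ke^{\rho|z|}$ on $\C$ for $k\in\mathcal N(\alpha,y)$. Let $y_{\alpha,k}=y$ if $k\in\mathcal N(\alpha,y)$, and $y_{\alpha,k}=0$ if there is no such $y$. In the notation of Step 2 we write
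\[
y_{\alpha,k}(z)-T^Nr_{\alpha,k}(z)=e^{sN}\sum_{j\ge0}t_{\alpha,k,j}(u)(z/N)^j.
\]
The coefficients are continuous functions of $u$. By \eqref{e-rem} and Cauchy's estimates there is some $k_\alpha'\geq k_\alpha$ such that, for all $k\ge k_\alpha'$, \eqref{e-w} holds and
\[
\sum_{j\le\delta N}|t_{\alpha,k,j}(u)|\le(N+1)\eps^{-\delta N}2^{m+1}e^{(s_m-s)N}\le1,\quad u\in\mathcal U.
\]
Consider the map on $\mathcal U$ whose coordinate $(\alpha,k)$ is $\sum_{j\le\delta N}t_{\alpha,k,j}(u)w_{\alpha,k,j}$ if $k\ge k_\alpha'$, and $0$ otherwise. It is continuous and takes its values in $\mathcal U$. By the Schauder--Tychonoff theorem it has a fixed point, which we use in \eqref{e-f}.

By \eqref{e-w}, the function $T^Nf^\alpha-y_{\alpha,k}$ then has a zero of order greater than $\delta N$ at the origin whenever $k\ge k'_\alpha$. Since $f^\alpha$ has exponential type, \eqref{e-cont} shows that this function is bounded by $M_\alpha^N$ for $|z|\le N$, with some constant $M_\alpha$. By the Schwarz lemma there is some $\eta_\alpha>0$ such that
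\begin{equation}\label{e-final}
\|T^Nf^\alpha-y_{\alpha,k}\|_{\eta_\alpha N}\le e^{-N},\quad N=2^k,\ k\ge k_\alpha'.
\end{equation}

\textit{Step 4: conclusion.} Let $g=\sum_\beta c_\beta f^\beta$ be a finite sum with some $c_\alpha\ne0$. For $k\in\mathcal N(\alpha,y)$ we have $y_{\alpha,k}=y$ and $y_{\beta,k}=0$ for $\beta\ne\alpha$. By \eqref{e-final} and Lemma \ref{l-dyadic}, $g/c_\alpha$ is frequently hypercyclic, and so is $g$. In particular, $g\ne0$. Any algebraic relation between the $f_i$ would, after multiplication by $f_1$, contradict this. Hence (4) holds.
\end{proof}

\section{The Rolewicz operator and the Cauchy product}\label{s-rol}

Let $B$ denote the backward shift on $\ell_1=\ell_1(\N_0)$. Under coordinatewise multiplication, no hypercyclic algebra for $\lambda B$ contains a frequently hypercyclic vector \cite{FaGE}. Under the Cauchy product our construction applies, and no saddle points are needed.

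\begin{theorem}\label{t-rol}
Let $\ell_1$ be endowed with the Cauchy product, and let $|\lambda|>1$. Then $\lambda B$ has a frequently hypercyclic algebra that is generated by a dense, algebraically independent sequence.
\end{theorem}

\begin{proof}
We identify $(\zeta_J)_J\in\ell_1$ with $\sum_J\zeta_J\lambda^Jz^J$. Then $\ell_1$ becomes the algebra of power series $\sum_Jc_Jz^J$ with norm $\sum_J|c_J||\lambda|^{-J}$, and $\lambda B$ becomes $Tf=(f-f(0))/z$. The series with periodic coefficients in $\mathbb Q+i\mathbb Q$ form a countable dense set $\mathcal Y$ of periodic points. We now work in the plane $a=0$, with
\begin{gather*}
\pi_N(cz^J)=(J/N,0,N^{-1/2}\log|c|),\qquad R(x,0,\sigma)=(2x,0,\sqrt2\,\sigma),\\
\Omega=\{\sigma\le\sqrt x\},\qquad C=\{(2^{1/2},0,2^{1/4})\},
\end{gather*}
and we set $V=\sigma$ if $x=1$, and $V=-\infty$ otherwise. Again $V$ is upper semicontinuous and $m\Omega\cap\{V\ge0\}$ is compact. By strict concavity of the square root, $\mathcal M_m$ is a single point $\xi$, and $\xi/m$ is a convex combination of two consecutive points of $\widehat C$ and of no others. Since $\sqrt2$ is irrational, the conclusions of Lemma \ref{l-max} and Proposition \ref{p-baire} hold. So Proposition \ref{p-sums} holds with the same proof.

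We define $f_i$ by \eqref{e-f} with $a_0=0$ and a dense sequence of polynomials $p_i$. A monomial of degree $J$ with a position in $i\Omega$ has norm at most $e^{\sqrt{iJ}}|\lambda|^{-J}$. So we can choose the $k_\alpha$ such that $\sum1/d_{\alpha,l,k}\le1$, such that the series converge absolutely and uniformly in $u$, and such that $\|f_i-p_i\|\le1/i$. At most $J$ of the numbers $d_{\alpha,l,k}$ lie in $[1,J]$. Hence the $J$th coefficient of $f^\alpha$ is $O(e^{M_\alpha\sqrt J})$.

Let $[\alpha]=m$ and $N=2^k$. As $F_m\subset m\Omega$ is closed, there is some $\delta\in(0,\eps_m/2)$ such that $\sigma<s_m$ on $F_m\cap\{|x-1|\le2\delta\}$. Counting terms we see that the coefficients of $r_{\alpha,k}$ with indices in $[N,(1+\delta)N]$ are bounded by $N^{O(1)}e^{s_m\sqrt N}$, uniformly in $u$. On the other hand, there is some $s>s_m$ such that, for large $k$, the term $\alpha!\prod_lu_{\alpha,l,k}$ can be any polynomial with exponents in this interval whose coefficients have absolute sum at most $e^{s\sqrt N}$.

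We choose targets $y_{\alpha,k}$ as before, with coefficients bounded by $2^k$. The fixed point argument of Step 3 above then yields generators such that, for every $\alpha$ and all large $k$, the series $T^Nf^\alpha$ and $y_{\alpha,k}$ have the same coefficients up to the index $\delta N$. Consequently, as $k\to\infty$,
\[
\max_{n\le\delta N/2}\|T^{N+n}f^\alpha-T^ny_{\alpha,k}\|\le\sum_{j\ge\delta N/2}|\lambda|^{-j}e^{O(\sqrt j)}\to0.
\]
We conclude as in Step 4 above and in Lemma \ref{l-dyadic}, taking for $n$ the multiples of the period of the target.
\end{proof}

\section{Frequently hypercyclic algebras can be closed}\label{s-closed}

Shkarin \cite{Sh} asked if $D$ has a closed hypercyclic algebra. It was shown in \cite{BaCoPa} that $P(D)$ has none for any polynomial $P$; see also \cite{CoRo} for a recent discussion. Composing with a translation reverses the answer.

\begin{theorem}\label{t-closed}
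Let $P$ be a non-constant polynomial, $b\ne0$, and $Tf=(P(D)f)(\cdot+b)$. Then there is an entire function $f$ such that
\[
\{G\circ f:G\in H(\C),\ G(0)=0\}
\]
is a closed, infinite-dimensional, frequently hypercyclic algebra for $T$.
\end{theorem}

\begin{proof}
Let $d=\deg P$ and let $\lambda_0$ be a zero of $P$. There is some $M\ge1$ such that, for all large $r$, we have $|P(\mu)|\ge r^d/M$ for $|\mu|=r$ and
\begin{equation}\label{e-PD}
\|P(D)^Ng\|_{N/(2r)}\le(Mr^d)^N\|g\|_{N/r},\quad N\ge1,
\end{equation}
whenever $g$ is holomorphic for $|z|\le N/r$. Indeed, Cauchy's estimates give $\|D^jg\|_{N/(2r)}\le(2dr)^j\|g\|_{N/r}$ for $j\le dN$.

Let $m\ge1$ and $y=\sum_\lambda c_\lambda e^{\lambda z}\in\mathcal Y$, with $\mathcal Y$ as in Section \ref{s-dyadic}. We fix $r>\max(\rho,|\lambda_0|,4/|b|)$ so large that $\eta=e^4Mr^{-d}$ satisfies
\begin{equation}\label{e-eta}
\eta<1\quad\text{and}\quad Mr^d\eta^{1+1/m}\le e^{-1}.
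\end{equation}
The function
\[
W_N(z)=(\eta/e)^Ne^{\lambda_0z}+\sum_\lambda\frac{c_\lambda}{2\pi i}\int_{|\mu|=r}\frac{e^{\mu z}}{P(\mu)^N(\mu-\lambda)}\,d\mu
\]
satisfies $P(D)^NW_N=y$. For $|z|\le N/r$, the modulus of its first term lies between $(\eta/e^2)^N$ and $\eta^N$, while the second term is $O((\eta/e^3)^N)$. So, for large $N$, the function $W_N$ has no zeros on this closed disc, and it has there a holomorphic $m$th root $u_N=O(\eta^{N/m})$.

We assign to the pairs $(m,y)$ pairwise disjoint infinite arithmetic progressions of sufficiently large integers $k$. For $N=2^k$, the disc $|z-Nb|\le N|b|/4$ is disjoint from the disc $|z|\le5N|b|/8$, which contains all the preceding ones. Repeated use of Runge's theorem thus gives an entire function $f$ such that
\[
|f(z+Nb)-u_N(z)|\le e^{-N^2},\quad|z|\le N/r,
\]
for all these $N=2^k$, where $r$ and $u_N$ belong to the pair to which $k$ is assigned.

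Let $G$ be entire with $G(w)=w^m+O(w^{m+1})$ at $0$. Along the progression assigned to $(m,y)$ we have
\[
G(f(z+Nb))=W_N(z)+O(\eta^{(1+1/m)N}),\quad|z|\le N/r.
\]
By \eqref{e-PD} and \eqref{e-eta}, $\|T^N(G\circ f)-y\|_{N/(2r)}=O(e^{-N})$. Lemma \ref{l-dyadic} shows that $G\circ f\in FHC(T)$. Every non-zero entire function that vanishes at $0$ is a multiple of such a $G$.

In particular, $f$ is not constant, and so the algebra is infinite-dimensional. By Picard's theorem and the open mapping theorem, every large circle about $0$ is contained in the image under $f$ of a compact set. Hence, if $(G_n\circ f)_n$ converges in $H(\C)$, then so does $(G_n)_n$, by the maximum principle. The algebra is therefore closed.
\end{proof}

Together with Theorem \ref{t-main} and the result of \cite{BaCoPa} quoted above, this gives the following.

\begin{corollary}
Let $P$ be a polynomial and $b\in\C$. Then $e^{bD}P(D)$ has a closed hypercyclic algebra if and only if $b\ne0$ and $P$ is not constant. In that case it has a closed frequently hypercyclic algebra.
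\end{corollary}

\begin{thebibliography}{99}

\bibitem{ACPS} R. M. Aron, J. A. Conejero, A. Peris and J. B. Seoane-Sep\'ulveda, \textit{Powers of hypercyclic functions for some classical hypercyclic operators}, Integral Equations Operator Theory 58 (2007), 591--596.

\bibitem{Bay} F. Bayart, \textit{Hypercyclic algebras}, J. Funct. Anal. 276 (2019), 3441--3467.

\bibitem{BaCoPa} F. Bayart, F. Costa J\'unior and D. Papathanasiou, \textit{Baire theorem and hypercyclic algebras}, Adv. Math. 376 (2021), 107419.

\bibitem{BaMa} F. Bayart and \'E. Matheron, \textit{Dynamics of linear operators}, Cambridge University Press, Cambridge, 2009.

\bibitem{BeCoPa} J. B\`es, J. A. Conejero and D. Papathanasiou, \textit{Hypercyclic algebras for convolution and composition operators}, J. Funct. Anal. 274 (2018), 2884--2905.

\bibitem{BeErPr} J. B\`es, R. Ernst and A. Prieto, \textit{Hypercyclic algebras for convolution operators of unimodular constant term}, arXiv:1905.03157.

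\bibitem{BoHaSh} R. B{\o}gvad, C. H\"agg and B. Shapiro, \textit{Rodrigues' descendants of a polynomial and Boutroux curves}, arXiv:2107.05710.

\bibitem{BoGE} A. Bonilla and K.-G. Grosse-Erdmann, \textit{On a theorem of Godefroy and Shapiro}, Integral Equations Operator Theory 56 (2006), 151--162.

\bibitem{CoRo} F. Costa Jr. and \'A. Rocha, \textit{Existence of hypercyclic algebras in Fr\'echet algebras}, arXiv:2609.13983.

\bibitem{FaGE} J. Falc\'o and K.-G. Grosse-Erdmann, \textit{Algebras of frequently hypercyclic vectors}, arXiv:1904.01923.

\bibitem{GoSh} G. Godefroy and J. H. Shapiro, \textit{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.

\bibitem{Sh} S. Shkarin, \textit{On the set of hypercyclic vectors for the differentiation operator}, Israel J. Math. 180 (2010), 271--283.

\end{thebibliography}

\end{document}
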